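\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Remark}{\medskip\noindent{\it Remark.}\quad}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\epf}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Locality of Relations in the Singular Support\\[2mm]
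of a Vertex Operator Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip8mm

\begin{abstract}
For a simple vertex operator algebra of CFT type whose weight one space
is zero or semisimple, we prove that the ideal of the singular support
needs only finitely many differential generators in each PBW degree.
This includes every Virasoro minimal model.
Without simplicity, we show that the property is equivalent to
the injectivity of the multi-point maps.
Whether the degrees of the generators are bounded is left open.
\end{abstract}

\section{Introduction}

The singular support of a vertex operator algebra (VOA) $V$ is the spectrum
of the differential algebra $\gr V$ attached to Li's filtration
\cite{Li05,Ar12}.
It lies in the arc space of Zhu's $C_2$-algebra $R_V$,
by way of a surjection
\[
\pi:J_\infty R_V\longrightarrow \gr V .
\]
The map $\pi$ is bijective for several families \cite{EH,Ka,AD1}.
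It has a non-zero kernel for the Virasoro minimal models $(p,p')$
with $p,p'\ge3$ \cite{EH},
for the simple $W_3$ algebra with $c=-2$ \cite{AL},
and for some affine VOA's at boundary admissible level \cite{AD2}.
Is $\ker\pi$ finitely generated as a differential ideal?
This question goes back to the example of Arakawa and Linshaw \cite{AL},
and it enters the dimension bounds for the chiral homology
of elliptic curves \cite{EH,AEH}.

Give a monomial $\partial^{j_1}a_1\cdots\partial^{j_n}a_n$ the
\emph{degree} $\sum\wt a_i$.
Finite generation can then break down in two ways.
\begin{itemize}
\item[i)] Infinitely many generators may be needed in a single degree.
This is what happens for the ideal generated by all products
$\partial^ia\,\partial^ja$,
and for the nilradical of the arc algebra of the curve $xy=0$ \cite{BS}.
\item[ii)] The degrees of the generators may be unbounded.
\end{itemize}

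Andrews, van Ekeren and Heluani \cite{AEH} excluded both possibilities
for the Ising model, using a Gr\"obner basis and a $q$-series identity.
They also observed that further relations appear for the models $(3,p')$
with $p'\ge5$.
We have not found in the literature a result that excludes
i) or ii) for any other minimal model with $p,p'\ge3$.

In this paper we decide i) for all VOA's of CFT type
with $V_1$ zero or semisimple.
We prove that i) occurs exactly when the fields of $V$ satisfy
a linear relation at distinct points (Theorem \ref{thm:main}).
In particular it never occurs when $V$ is simple.
Neither rationality nor $C_2$-cofiniteness is assumed.
We do not decide ii), so the full question of finite generation
is reduced to a bound on degrees, and is not settled.

The absence of relations at distinct points is a form of the nondegeneracy
of Etingof and Kazhdan \cite{EK}.
Li proved that simple VOA's are nondegenerate \cite{Li03},
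and that nondegeneracy passes from an associated graded algebra
to the vertex algebra \cite[Proposition 3.14]{Li06}.
We need the opposite implication.
It is not formal, because cancellations of leading terms create new relations
in $\gr V$; indeed $\gr$ does not preserve injections \cite{AL}.

Following Feigin and Stoyanovsky \cite{FS}, we realize the dual of $\gr V$
by polynomials in several variables.
These form submodules of tensor products of density modules over
the Lie algebra of vector fields.
Such modules were studied by Feigin and Fuchs \cite{FF}, and
their noetherian property is established in \cite{FKK}.
Our main tool is a different statement about them, of Artin--Rees type:
a functional killed by the vector fields vanishing to high order on a finite
set is a combination of derivatives on that set.
To prove it we produce multiplication operators inside the enveloping algebra.
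This device is familiar from Razmyslov's work \cite{Ra},
and the operators we start from are of the same kind as the differentiators
of Billig and Futorny \cite{BF}.

The plan of the text is the following.
Section 2 sets up the filtration and the multi-point maps,
and states the theorem.
Section 3 introduces local vectors and formulates two propositions about them.
The theorem is deduced from these in section 4.
Section 5 contains examples and describes what remains open.
The multiplication operators are constructed in appendix A,
and the two propositions are proved in appendix B.

\section{The singular support}

\subsection{Filtration}

Let $V=\bigoplus_{w\ge0}V_w$ be a VOA over $\C$ with
$V_0=\C\vac$ and $\dim V_w<\infty$.
We write $Y(u,z)=\sum u_{(n)}z^{-n-1}$, denote the conformal vector by $\omega$,
and put $\partial=L_{-1}$.
\emph{We always assume that the Lie algebra $\g=V_1$,
with bracket $X_{(0)}Y$, is semisimple or zero.}
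For a space $M$ graded by weight, we set
\[
M^\vee=\bigoplus_wM_w^*,\qquad \overline M=\prod_wM_w=(M^\vee)^*.
\]

Let $G_p\subset V$ be the span of the vectors
$a^1_{(-n_1)}\cdots a^k_{(-n_k)}\vac$, where $n_i\ge1$,
the $a^i$ are homogeneous, and $\sum\wt a^i\le p$.
We use the following facts from \cite{Li04,Li05} and \cite[\S2.6]{Ar12}.
For $u\in G_p$ and $v\in G_q$,
\begin{equation}
\partial u\in G_p,\qquad
u_{(n)}v\in G_{p+q}\quad(n\in{\mathbb Z}),\qquad
u_{(n)}v\in G_{p+q-1}\quad(n\ge0).
\label{good}
\end{equation}
The product $u_{(-1)}v$ makes
\[
A=\bigoplus_{p\ge0}A_p,\qquad A_p=G_p/G_{p-1},
\]
a commutative differential algebra, isomorphic to $\gr V$.
It is generated as a differential algebra by $R_V=\bigoplus_pA_{p,p}$.
Here and below the first index is the degree, and the second is the weight.

Choose a graded $\g$-submodule $E\subset\bigoplus_{w>0}V_w$
whose image generates $R_V$.
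Let
\[
J=S(\C[\partial]\otimes E),\qquad I=\ker(J\rightarrow A),
\]
where $\partial^je$ has degree $\la$ and weight $\la+j$ for $e\in E_\la$.
A subscript $+$ denotes the part of positive degree.
We have $J_\infty R_V=J/I_0$ and $\ker\pi=I/I_0$, where $I_0$ is the
differential ideal generated by $\ker(S(E)\rightarrow R_V)$.

Call a bigraded differential ideal \emph{degreewise finite} if it has
a system of homogeneous differential generators with finitely many members
in each degree.
For $I$, this says that each $(I/J_+I)_p$ is a finitely generated
$\C[\partial]$-module.
The ideal $I_0$ is degreewise finite, since $\dim S(E)_p<\infty$.
Hence $I$ is degreewise finite if and only if $\ker\pi$ is.

\subsection{Vector fields and currents}

For a Laurent series $f=\sum f_nz^n$ put $u[f]=\sum f_nu_{(n)}$.
The assignments $f\partial_z\mapsto\omega[f]$ and $X\otimes f\mapsto-X[f]$
define a right action on $V$ of the Lie algebra
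\[
\fL=\C[z]\partial_z\ltimes\g[z].
\]
Thus $V^\vee$ is a left $\fL$-module.
For an element $a$ of a differential algebra we write $a(z)=e^{z\partial}a$.

\begin{lem}\label{lem:act}
The algebra $\fL$ preserves each $G_p$ and acts on $A$ by derivations.
If $e\in A_{\la,\la}$, then
\begin{equation}
\omega[f]\,e(z)=\bigl(f(z)\partial_z+\la f'(z)\bigr)e(z),\qquad
X[f]\,e(z)=f(z)\,(X_{(0)}e)(z).
\label{dens}
\end{equation}
\end{lem}

\pf
Let $u=\omega$ or $u\in\g$, and $m\ge0$. We have
\[
u_{(m)}a_{(-n)}v=a_{(-n)}u_{(m)}v
+\sum_{j=0}^m\binom mj(u_{(j)}a)_{(m-n-j)}v .
\]
For homogeneous $a$, the vector $u_{(j)}a$ either equals $\partial a$ or
has weight at most $\wt a$, so it lies in $G_{\wt a}$.
The first assertion follows from \eqref{good},
by induction on the length of a monomial.
For $n=1$ the terms with $j<m$ contain non-negative modes and vanish in $A$.
This is the Leibniz rule.
Finally, $L_me=X_{(m)}e=0$ in $A$ for $m\ge1$ by weight,
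and \eqref{dens} follows from
$[u_{(m)},\partial]=m\,u_{(m-1)}$.
\epf

The formulas \eqref{dens} also define an action of $\fL$ on $J$ by derivations,
and the map $J\rightarrow A$ is equivariant.

\subsection{Multi-point maps}

Let $x=\{x_1,\dots,x_r\}$ be a set of distinct complex numbers. Put
\[
Q(z)=\prod_{i=1}^r(z-x_i),\qquad \fL_K=Q(z)^K\fL .
\]
Define $\ev_x:V^{\otimes r}\rightarrow\overline V$ by letting
$\langle\phi,\ev_x(a^1\otimes\cdots\otimes a^r)\rangle$, for $\phi\in V^\vee$,
be the value at $z_i=x_i$ of the rational function
\begin{equation}
\langle\phi,Y(a^1,z_1)\cdots Y(a^r,z_r)\vac\rangle .
\label{corr}
\end{equation}
For $A$, $J$ and other (super)commutative differential algebras, set
\[
\ev_x(a^1\otimes\cdots\otimes a^r)=a^1(x_1)\cdots a^r(x_r),
\]
the completion being taken in each degree separately.

Filter $V^{\otimes r}$ by the tensor product filtration, again denoted by $G_p$.
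Its associated graded is $A^{\otimes r}$.
Take $a=a^1\otimes\cdots\otimes a^r\in G_p(V^{\otimes r})$.
By \eqref{good}, the function \eqref{corr} is zero if $\phi(G_p)=0$,
and only negative modes contribute to it if $\phi(G_{p-1})=0$.
Writing $\sigma_p$ for the symbol in degree $p$, we obtain
\begin{equation}
\ev_x(a)\in\overline{G_p},\qquad
\sigma_p\ev_x(a)=\ev_x(\sigma_pa)\qquad
\bigl(a\in G_p(V^{\otimes r})\bigr).
\label{symb}
\end{equation}

Let $f$ be a rational function whose finite poles lie in $x$.
Denote by $f_\infty$ its expansion at infinity, and by $f_i$
the expansion of $f(z+x_i)$ at $z=0$.
The residue theorem gives the Ward identity (see \cite[Chapter 10]{FBZ})
\begin{equation}
u[f_\infty]\,\ev_x(a)=\sum_{i=1}^r\ev_x\bigl(u[f_i]^{(i)}a\bigr),
\label{ward}
\end{equation}
where the superscript indicates the tensor factor acted upon.
In particular,
\begin{equation}
\fL_K\ \text{annihilates}\ \ev_x(a)\ \text{for all large}\ K .
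\label{evloc}
\end{equation}

\begin{dfn}
We call $V$, or $A$, \emph{nondegenerate} if $\ev_x$ is injective
for every finite set $x$.
\end{dfn}

The next lemma is a pointwise form of Li's theorem \cite{Li03}.
We include the standard argument.

\begin{lem}\label{lem:simple}
A simple $V$ is nondegenerate.
\end{lem}

\pf
Let $\ev_x(a)=0$. Choose $f$ congruent to $(z-x_i)^n$ at $x_i$,
and to $0$ at the other points of $x$, up to sufficiently high order.
Then \eqref{ward} gives $\ev_x(u_{(n)}^{(i)}a)=0$.
So $\ker\ev_x$ is stable under all modes acting on each factor.
The space $V$ is irreducible under its modes and has only scalar endomorphisms.
By the density theorem $V^{\otimes r}$ is irreducible as well.
Since $\ev_x(\vac^{\otimes r})=\vac$, the kernel is zero.
\epf

We can now state the result.

\begin{thm}\label{thm:main}
Let $V$ be a VOA as in subsection 2.1. The following are equivalent.
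\begin{itemize}
\item[(a)] $V$ is nondegenerate.
\item[(b)] $\gr V$ is nondegenerate.
\item[(c)] $\ker\pi$ is degreewise finite.
\end{itemize}
These conditions hold whenever $V$ is simple.
They imply, for all $i\ge1$ and $p\geq 1$,
\begin{equation}
\dim\Tor_i^J(A,\C)_{p,w}=O(w^{i-1})\qquad(w\rightarrow\infty).
\label{tor}
\end{equation}
\end{thm}

\section{Local vectors}

\subsection{Tensor modules}

Let $\la_1,\dots,\la_n$ be positive integers, and let $U_1,\dots,U_n$ be
finite dimensional irreducible $\g$-modules.
We require that
\begin{equation}
U_i\ \text{is non-trivial whenever}\ \la_i=1 .
\label{cond}
\end{equation}
The \emph{tensor module} with these data is
$T=U_1\otimes\cdots\otimes U_n\otimes\C[z_1,\dots,z_n]$, with the action
\[
f\partial_z\mapsto\sum_{i=1}^n\bigl(f(z_i)\partial_{z_i}+\la_if'(z_i)\bigr),
\qquad
X\otimes f\mapsto\sum_{i=1}^nf(z_i)X^{(i)} .
\]
It is graded by the eigenvalues of $z\partial_z$. We allow $n=0$.
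A finite direct sum of tensor modules is called \emph{standard}.
A weight graded right $\fL$-module $M$ is called \emph{admissible} if
$M^\vee$ is a subquotient of a standard module.
Submodules, quotients, finite direct sums and tensor products
of admissible modules are admissible.

The module $J_p$ is admissible.
Indeed, by \eqref{dens}, the collection of polynomials
\begin{equation}
\phi\bigl(e_1(z_1)\cdots e_n(z_n)\bigr)\qquad
\Bigl(e_s\in E_{\la_s},\ \ \sum_s\la_s=p\Bigr)
\label{func}
\end{equation}
embeds $J_p^\vee$ in a standard module.
Condition \eqref{cond} holds because $E_1\subset\g$ contains no trivial
submodule.
The same applies if some of the generators are taken to be odd.

\subsection{The functor $\Gamma_x$}

Let $\F$ be a left $\fL$-module.
A linear functional $\xi$ on $\F$ is \emph{local at $x$} if
$\xi(\fL_K\F)=0$ for some $K$.
A \emph{jet functional at $x$} on a standard module is a finite linear
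combination of functionals of the form
\begin{equation}
\Phi\mapsto
\bigl\langle\theta,\partial_{z_1}^{j_1}\cdots\partial_{z_n}^{j_n}\Phi
(x_{i_1},\dots,x_{i_n})\bigr\rangle,\qquad
\theta\in(U_1\otimes\cdots\otimes U_n)^*,
\label{jet}
\end{equation}
on its summands. Jet functionals are clearly local.
The converse holds on every submodule.

\begin{prop}\label{prop:jet}
Let $\F$ be a submodule of a standard module $T$.
Every functional on $\F$ that is local at $x$ is the restriction
of a jet functional at $x$ on $T$.
\end{prop}

The proof is deferred to appendix B. Let us draw the consequences.
For admissible $M$, set
\[
\Gamma_x(M)=\{m\in\overline M:\ \fL_K\ \text{annihilates}\ m\
\text{for some}\ K\}.
\]
This is the space of functionals on $M^\vee$ that are local at $x$.

On $\Gamma_x(M)$ define $\ve_i$ to be the action of $f\partial_z$, where
$f\equiv z-x_i$ at $x_i$ and $f\equiv0$ at the other points of $x$,
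up to sufficiently high order.
The result does not depend on $f$.
It lies in $\Gamma_x(M)$ because $[\fL,\fL_{K+1}]\subset\fL_K$,
and $\ve_i$ commutes with module maps.
The functional \eqref{jet} is an eigenvector of $\ve_i$ with eigenvalue
\begin{equation}
\sum_{s:\ i_s=i}(\la_s+j_s).
\label{eig}
\end{equation}
By Proposition \ref{prop:jet}, the $\ve_i$ are therefore simultaneously
diagonalizable on $\Gamma_x(M)$, with non-negative eigenvalues.
Let $\Gamma^+_x(M)$ be the sum of the joint eigenspaces in which all $r$
eigenvalues are positive.

\begin{cor}\label{cor:exact}
The functors $\Gamma_x$ and $\Gamma_x^+$ are exact on admissible modules.
If $M_0=0$, then $\Gamma_x(M)$ is spanned by the subspaces $\Gamma^+_y(M)$,
$\emptyset\ne y\subset x$.
\end{cor}

\pf
Left exactness is clear.
Let $M\rightarrow M''$ be surjective, and write
$M^\vee=\F_1/\F_2$ and $M''^\vee=\F/\F_2$ with
$\F_2\subset\F\subset\F_1\subset T$.
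A local functional on $\F/\F_2$ extends to a jet functional on $T$.
The extension kills $\F_2$, so it defines a local functional on $\F_1/\F_2$.
Thus $\Gamma_x$ is exact, and so is its direct summand $\Gamma_x^+$.
For the last assertion, decompose a jet functional into joint eigenvectors.
Each component still kills $\F_2$, and by \eqref{eig} it involves precisely
those points $x_i$ at which its eigenvalue is positive.
\epf

Applying \eqref{jet} to \eqref{func}, we find
\begin{equation}
\Gamma_x(J_p)=\ev_x\bigl((J^{\otimes r})_p\bigr),\qquad
\Gamma_x(A_p)=\ev_x\bigl((A^{\otimes r})_p\bigr).
\label{gam}
\end{equation}
The second equality follows from the first by exactness.
On these spaces $\ve_i$ measures the weight of the $i$-th tensor factor.

\Remark
Condition \eqref{cond} cannot be dropped from Proposition \ref{prop:jet}.
For $n=1$, $\la_1=1$ and trivial $U_1$, the functional
$\Phi\mapsto\int_{x_1}^{x_2}\Phi\,dz$ is local and is not a jet functional.
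This is the reason for our assumption on $V_1$.

\subsection{Growth}

The following result is also proved in appendix B.

\begin{prop}\label{prop:growth}
Let $M$ be admissible and $k\ge1$.
If $\Gamma_x^+(M)=0$ for all $x$ with more than $k$ points, then
$\dim M_w=O(w^{k-1})$.
\end{prop}

For $k=1$ we can say more.

\begin{cor}\label{cor:fin}
An admissible module $M$ with $M_0=0$ is finitely generated over $\C[\partial]$
if and only if $\Gamma_x^+(M)=0$ for all $x$ with at least two points.
\end{cor}

\pf
The operator $\partial$ is injective on $M$.
Otherwise a homogeneous vector in its kernel would generate a
finite dimensional module over $\langle L_{-1},L_0,L_1\rangle$
on which $L_0$ has only positive eigenvalues,
although its trace must be zero.
Hence $M$ is finitely generated over $\C[\partial]$ exactly when
$\dim M_w$ is bounded, and the `if' part is Proposition \ref{prop:growth}.

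Conversely let $M\neq0$ be finitely generated, and let $U=M_\la$
be its lowest weight space.
If $\la=1$, then $U$ has no trivial $\g$-submodule by \eqref{cond}.
The submodule $\C[\partial]U$ has as its dual the standard module $U^*[z]$
in one variable.
So $\Gamma^+_x(\C[\partial]U)=0$ when $x$ has at least two points.
The quotient $M/\C[\partial]U$ has smaller rank over $\C[\partial]$,
and we conclude by induction and exactness.
\epf

\section{Relations and syzygies}

We prove Theorem \ref{thm:main}.
The assertion about simple $V$ is Lemma \ref{lem:simple}.

\subsection{Equivalence of (a) and (b)}

The implication (b)$\Rightarrow$(a) is immediate from \eqref{symb}.
For the converse we use the following lifting property.

\begin{lem}\label{lem:lift}
If $\eta\in\overline{G_q}$ is annihilated by some $\fL_K$, then
$\eta=\ev_x(b)$ for some $b\in G_q(V^{\otimes r})$.
\end{lem}

\pf
We use induction on $q$, starting from $G_{-1}=0$.
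The symbol $\sigma_q\eta$ lies in $\Gamma_x(A_q)$.
By \eqref{gam} and \eqref{symb} there is $b'\in G_q(V^{\otimes r})$ with
$\eta-\ev_x(b')\in\overline{G_{q-1}}$.
By \eqref{evloc} this difference is annihilated by some $\fL_{K'}$,
so the induction hypothesis applies to it.
\epf

Assume (a). Let $a\in G_p(V^{\otimes r})$ satisfy $\ev_x(\sigma_pa)=0$.
Then $\ev_x(a)\in\overline{G_{p-1}}$.
By \eqref{evloc} and Lemma \ref{lem:lift}, we have $\ev_x(a)=\ev_x(b)$ with
$b\in G_{p-1}(V^{\otimes r})$.
Nondegeneracy of $V$ gives $a=b$, hence $\sigma_pa=0$. This proves (b).

\subsection{The Koszul complex}

We record two elementary facts.
First, $\ev_x$ is injective for the free algebras $J$ and
$\Lambda=\Lambda(\C[\partial]\otimes E)$.
Indeed, derivatives at distinct points are independent functionals on
polynomials, so the vectors $(\partial^je)(x_i)$, with $e$ in a homogeneous
basis of $E$, are linearly independent.
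Second, the natural map
$\overline M\otimes\overline{M'}\rightarrow\overline{M\otimes M'}$
is injective.

Assume (b), and consider the Koszul complex $\K=A\otimes\Lambda$.
Its differential sends a generator $\partial^je$ of $\Lambda$ to the class of
$\partial^je$ in $A$.
The differential commutes with $\fL$ and preserves degree and weight.
The homology is $\Tor^J(A,\C)$, and each $\K_p$ is a finite complex
of admissible modules.

As in \eqref{gam}, the map $\ev_x$ sends $(\K^{\otimes r})_p$ onto
$\Gamma_x(\K_p)$. It is a map of complexes.
It is injective, being up to signs the tensor product of
the maps $\ev_x$ for $A$ and for $\Lambda$.
Taking positive eigenvalues, we get an isomorphism of complexes
\[
\Gamma_x^+(\K_p)\simeq\bigl(\K_+^{\otimes r}\bigr)_p .
\]
Now $H_0(\K_+)=0$, because $J\rightarrow A$ is surjective.
By the K\"unneth formula, $\K_+^{\otimes r}$ has no homology in
homological degrees less than $r$.
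Since $\Gamma_x^+$ is exact,
\begin{equation}
\Gamma_x^+\bigl(\Tor_i^J(A,\C)_p\bigr)=0\qquad(r>i).
\label{van}
\end{equation}
Proposition \ref{prop:growth} now yields \eqref{tor}.
For $i=1$ we have $\Tor_1^J(A,\C)=I/J_+I$.
So \eqref{van} and Corollary \ref{cor:fin} show that $I$ is degreewise finite.
This proves (b)$\Rightarrow$(c).

\subsection{The converse}

Assume (c). Let $I^{(r)}$ be the kernel of
$J^{\otimes r}\rightarrow A^{\otimes r}$.
By left exactness and \eqref{gam}, condition (b) amounts to
\begin{equation}
\Gamma_x(I_p)\subset\ev_x\bigl(I^{(r)}\bigr)\qquad\text{for all}\ p .
\label{conv}
\end{equation}
We prove this by induction on $p$; for $p=0$ there is nothing to show.
Put $M=(I/J_+I)_p$, and apply $\Gamma_x$ to the exact sequence
\[
\bigoplus_{q<p}J_{p-q}\otimes I_q\longrightarrow I_p\longrightarrow M
\longrightarrow0 .
\]
Proposition \ref{prop:jet} gives
$\Gamma_x(J_{p-q}\otimes J_q)=\Gamma_x(J_{p-q})\otimes\Gamma_x(J_q)$.
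Taking the kernel of the map to $\overline{J_{p-q}\otimes A_q}$, we find
\[
\Gamma_x(J_{p-q}\otimes I_q)=\Gamma_x(J_{p-q})\otimes\Gamma_x(I_q).
\]
By induction, the image of the first term of the sequence lies in
$\ev_x(I^{(r)})$.

By (c) and Corollaries \ref{cor:exact} and \ref{cor:fin},
the space $\Gamma_x(M)$ is spanned by the $\Gamma_{\{x_i\}}(M)$.
These are the images of $\Gamma_{\{x_i\}}(I_p)=e^{x_i\partial}I_p$,
which also lie in $\ev_x(I^{(r)})$.
This gives \eqref{conv}, and completes the proof of Theorem \ref{thm:main}.

\section{Discussion}

Theorem \ref{thm:main} applies to the simple Virasoro VOA of any central charge,
to the simple affine VOA's and simple principal $W$ algebras of simple
Lie algebras at any non-critical level, and to the moonshine module.
For all of them we obtain the following reduction.

\begin{cor}
Let $V$ be simple, with $V_1$ zero or semisimple.
Then $\ker\pi$ is finitely generated as a differential ideal if and only if
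it is generated by elements of bounded degree.
\end{cor}

For a minimal model we may take $E=\C\omega$, so that
$\gr V=\C[L_{-2},L_{-3},\dots]/I$.
The theorem then says the following.
For each $n$ there is a number $w(n)$ such that every relation with $n$ factors
and weight greater than $w(n)$ is the derivative of a relation,
modulo multiples of relations with fewer factors.

Condition (a) is a real restriction.
Let $W$ be the universal Virasoro VOA, let $N$ be a Verma module of
lowest weight $2$ and the same central charge, and let $V=W\oplus N$ be the
extension in which the product of two elements of $N$ is zero.
Then $V_1=0$, and $\ev_x$ kills $N\otimes N$.
By the theorem, $\ker\pi$ needs infinitely many generators in some fixed degree.

Possibility ii) of the introduction remains open, even for the minimal models.
Our argument treats one degree at a time, and its constants come from the
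Artin--Rees lemma.
It gives no estimate for $w(n)$ and no bound on the values of $n$
for which new relations occur.

\appendix

\section{Multiplication operators}

In this appendix $T$ is a tensor module in $n\ge1$ variables. We put
\[
S=\C[z_1,\dots,z_n]^{{\mathfrak S}_n},\qquad
\delta=\prod_{i\ne j}(z_i-z_j)\in S,\qquad \mu=4(n+1).
\]
The module $T$ is finitely generated over $S$.
We use the Artin--Rees lemma in the following form:
if $N\subset T$ is an $S$-submodule, ${\mathfrak a}\subset S$ is an ideal and
$k\ge0$, then $N\cap{\mathfrak a}^jT\subset{\mathfrak a}^kN$ for all large $j$.

\subsection{Construction}

\begin{lem}\label{lem:mult}
For any polynomial $P(y_1,\dots,y_n)$, multiplication by
\[
\delta^\mu\sum_{\sigma\in{\mathfrak S}_n}
P(z_{\sigma(1)},\dots,z_{\sigma(n)})
\]
on $T$ is a linear combination of products $\ell_1\cdots\ell_{2n}$
with $\ell_s\in\fL$.
If $Q(y_1)^K$ divides $P$, we can take $\ell_1\in\fL_K$.
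\end{lem}

\pf
Let $\rho$ send a tensor $\ell_1\otimes\cdots\otimes\ell_k$ to the operator
$\ell_1\cdots\ell_k$.
Regard $\fL\otimes\fL$ as a $\C[y,y']$-module, and set
\[
\Omega=-\tfrac12(y-y')^2\,\partial_y\otimes\partial_{y'}
+\sum_aX_a\otimes X^a ,
\]
where $\{X_a\}$ and $\{X^a\}$ are dual bases of $\g$ for the Killing form.

First consider one variable, with data $(\la,U)$. We have
\[
(f\partial_z+\la f')(g\partial_z+\la g')
=fg\,\partial_z^2+\bigl((1+\la)fg'+\la f'g\bigr)\partial_z
+\la fg''+\la^2f'g' .
\]
Replace $f(y)g(y')$ by $(y-y')^2H(y,y')$.
Only the last two terms survive, and they give $2\la(1-\la)H(z,z)$. Hence
\begin{equation}
\rho(H\Omega)=c\,H(z,z),\qquad c=\la(\la-1)+C_U,
\label{one}
\end{equation}
where $C_U\ge0$ is the Casimir eigenvalue. By \eqref{cond}, $c>0$.

For general $n$, regard $\fL^{\otimes2n}$ as a module over
$\C[y_1,y_1',\dots,y_n,y_n']$.
Apply $\rho$ to $H\,\Omega^{\otimes n}$, where
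\[
H=P(y_1,\dots,y_n)\prod_{s<t}
\bigl((y_s-y_t)(y_s-y_t')(y_s'-y_t)(y_s'-y_t')\bigr)^{2n+2}.
\]
Each element of $\fL$ acts as a sum of $n$ operators, one for each $z_i$.
Expanding the product gives a sum over all assignments of the $2n$ variables
$y_s,y_s'$ to the variables $z_i$.
The coefficients of each term involve derivatives of $H$
of order at most $2n$, evaluated according to the assignment.

If two variables from different pairs are assigned to the same $z_i$,
the term vanishes, because $H$ has a zero of order $2n+2$ there.
So the $n$ pairs occupy disjoint non-empty subsets of $\{z_1,\dots,z_n\}$.
It follows that $y_s$ and $y_s'$ are both assigned to $z_{\sigma(s)}$
for a permutation $\sigma$.
Applying \eqref{one} to each pair, we obtain
\[
\rho(H\,\Omega^{\otimes n})=c_1\cdots c_n\;\delta^\mu
\sum_{\sigma}P(z_{\sigma(1)},\dots,z_{\sigma(n)}),
\qquad c_1\cdots c_n\ne0 .
\]
If $Q(y_1)^K$ divides $P$, the first tensor factor lies in $\fL_K$.
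\epf

\begin{lem}\label{lem:sub}
Let $\F\subset T$ be an $\fL$-submodule, and let ${\cal G}=S\F$.
Then $\delta^\mu{\cal G}\subset\F$.
For all large $j$, the space $\F\cap\delta^jT$ is an $S$-submodule
of $\delta^\mu{\cal G}$.
\end{lem}

\pf
The first assertion follows from Lemma \ref{lem:mult}.
For large $j$ we have
${\cal G}\cap\delta^jT\subset\delta^\mu{\cal G}\subset\F$ by Artin--Rees.
Hence $\F\cap\delta^jT={\cal G}\cap\delta^jT$.
\epf

\subsection{Restriction to diagonals}

\begin{lem}\label{lem:diag}
For each $j$ there is a chain of $\fL$-submodules
$T=T^0\supset T^1\supset\cdots\supset T^m=\delta^jT$,
together with linear maps $\tau_k:T\rightarrow T_k$ to standard modules
in $n-1$ variables, such that
\begin{itemize}
\item[1.] the restriction of $\tau_k$ to $T^k$ is a module map with kernel
$T^{k+1}$;
\item[2.] the composite of $\tau_k$ with a jet functional at $x$ is a
jet functional at $x$.
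\end{itemize}
\end{lem}

\pf
For $n=1$ we have $\delta=1$, and the chain is trivial.
In general put $T^k=d_kT$, where $d_0=1$ and $d_{k+1}=(z_a-z_b)d_k$ is obtained
by adjoining the linear factors of $\delta^j$ one at a time.
These are submodules, since $z_a-z_b$ divides $f(z_a)-f(z_b)$.
Let $e$ be the multiplicity of $z_a-z_b$ in $d_k$, and set
\[
\tau_k\Phi=\frac1{e!}\,\partial_{z_a}^e\Phi\Big|_{z_a=z_b}.
\]
Property 2 is clear.
If $\Phi=(z_a-z_b)^e\Psi$, then $\tau_k\Phi=\Psi|_{z_a=z_b}$,
and $f\partial_z$ acts on $\Psi$ with the additional term
$e(f(z_a)-f(z_b))/(z_a-z_b)$.
So $\tau_k$ is equivariant on $T^k$, provided that the merged variable carries
the weight $\la_a+\la_b+e\ge2$ and the $\g$-module $U_a\otimes U_b$.
After decomposing the latter into irreducibles, the target is standard.
The kernel of $\tau_k$ on $T^k$ is
$d_kT\cap(z_a-z_b)^{e+1}T=T^{k+1}$.
\epf

\section{Local functionals}

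\subsection{Proof of Proposition \ref{prop:jet}}

We begin with a reduction.
Suppose we are given a chain $T^k$ and maps $\tau_k$ with properties 1 and 2
of Lemma \ref{lem:diag}, and that the proposition holds for each $T_k$.
\emph{Then every local functional $\xi$ on $\F$ that vanishes on $\F\cap T^m$
is the restriction of a jet functional.}

Indeed, suppose that $\xi$ vanishes on $\F\cap T^{k+1}$.
It induces a local functional on the submodule $\tau_k(\F\cap T^k)$ of $T_k$,
which extends to a jet functional $\xi_k$ on $T_k$.
The difference $\xi-\xi_k\circ\tau_k$ is local and vanishes on $\F\cap T^k$.
Descending to $k=0$ proves the claim.

We now use induction on the largest number $n$ of variables in a summand
of $T$. The case $n=0$ is trivial.
Applying the reduction to the projections onto the summands, with $T^m=0$,
we may assume that $T$ is a single tensor module in $n\ge1$ variables.

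Let $\xi(\fL_K\F)=0$, with $K\ge1$.
Let $\fb\subset S$ be the ideal of symmetrizations of the polynomials
divisible by $Q(z_1)^K$.
By Lemma \ref{lem:mult},
\[
\fb\,\delta^\mu{\cal G}=\fb\,\delta^\mu\F\subset\fL_K\F .
\]
By Artin--Rees, $\xi$ therefore vanishes on
$\delta^\mu{\cal G}\cap\fb^lT$ for some $l$.
So the restriction of $\xi$ to $\delta^\mu{\cal G}$ extends to a functional
$\xi'$ on $T$ that kills $\fb^lT$.

The ideal $\fb$ contains the power sums $\sum_iQ(z_i)^{Kk}$ for all $k\ge1$.
Hence its zero set in $\C^n$ is the finite set $x^n$,
and $\xi'$ is a jet functional at $x$.
By Lemma \ref{lem:sub}, the local functional $\xi-\xi'$ vanishes on
$\F\cap\delta^jT$ for large $j$.
Lemma \ref{lem:diag}, the induction hypothesis and the reduction above
finish the proof.
\epf

\subsection{Proof of Proposition \ref{prop:growth}}

Write $M^\vee=\F_1/\F_2$ with $\F_2\subset\F_1\subset T$, where $T$ is standard.
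By Corollary \ref{cor:exact} the hypothesis passes to subquotients of $M$,
and the conclusion is preserved by finite extensions.
We use induction on the largest number $n$ of variables,
and may assume that $T$ is a single tensor module.
If $n\le k$, then already $\dim T_w=O(w^{k-1})$. So let $n>k$.

By Lemma \ref{lem:sub}, we can choose $j$ so that both
$\F_i'=\F_i\cap\delta^jT$ $(i=1,2)$ are $S$-modules.
Then $N=\F_1'/\F_2'$ is a finitely generated $S$-module,
and it is an $\fL$-submodule of $M^\vee$.
We claim that a power of $\delta$ annihilates $N$.

If not, then $N\ne\fm N$ for the maximal ideal $\fm\subset S$ of some
set $x$ of $n$ distinct points.
Take a non-zero functional $\xi$ on $N/\fm N$, and regard it as a functional
on $\F_1'$.
By Artin--Rees it vanishes on $\F_1'\cap\fm^lT$ for some $l$,
so it extends to a functional on $T/\fm^lT$.
The extension is a combination of functionals \eqref{jet} in which
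$(i_1,\dots,i_n)$ is a permutation of $(1,\dots,n)$.
All the eigenvalues \eqref{eig} are then positive.
Thus $\xi$ is a non-zero element of $\Gamma_x^+(N^\vee)$.
This contradicts the hypothesis, since $n>k$ and $N^\vee$ is a quotient of $M$.

So $\delta^l\F_1'\subset\F_2'$ for some $l$.
A last application of Artin--Rees gives
\[
\F_1\cap\delta^{j'}T=\F_1'\cap\delta^{j'}T\subset\delta^l\F_1'\subset\F_2
\]
for large $j'$.
Hence $M^\vee$ is a subquotient of $T/\delta^{j'}T$.
By Lemma \ref{lem:diag} it has a finite filtration whose factors are
subquotients of standard modules in $n-1$ variables.
The induction hypothesis applies to each factor.
\epf

\end{document}
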